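\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RNP}{{\rm RNP}}
\newcommand{\Sz}{{\rm Sz}}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title{Metric trees, reflexivity, and the Radon-Nikod\'ym property of dual spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} The finite sequences of positive rational
numbers form a weighted tree $W$, in which appending a number $a$
means moving along an edge of length $a$. We prove that $W$ admits a
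bilipschitz embedding into a Banach space $X$ if and only if $X^*$
or $X^{**}$ fails the Radon-Nikod\'ym property. Thus a separable
Banach space has a separable bidual if and only if it contains no
bilipschitz copy of $W$. The proof also yields a purely metric
characterization of reflexivity by families of geodesic rays.
Finally, we find the exact exponent in the distortion of countably
branching trees with unit edges, with no reflexivity assumption on
the target.

\section{Introduction}

Reflexivity and the Radon-Nikod\'ym property (\RNP) pass from a
Banach space to every Banach space which admits a bilipschitz
embedding into it, see \cite[Chapter 7]{BL00}. Johnson
\cite[Problem 1.1]{Tex09} asked for characterizations of these
properties which use only the metric. The most satisfactory
characterizations of this kind are given by a {\it test space}: a
single metric space which admits a bilipschitz embedding exactly
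into those Banach spaces which fail the property. For example, the
infinite binary tree is a test space for superreflexivity
\cite{Bou86,Bau07}.\medskip

Ostrovskii \cite{Ost14a} proved that $X$ fails the \RNP\ if and only
if it contains a bilipschitz image of a thick family of geodesics.
The family has to depend on $X$ \cite{Ost14b}. Reflexivity was
characterized in \cite{Ost14b} by maps which control only selected
pairs of points, and in \cite{MS17} by maps whose upper and lower
estimates involve two different metrics. We show that the \RNP\ of
the first two duals has a very simple test space, and that
reflexivity can be characterized by families of geodesics.

For finite sequences, $s\preceq t$ means that $s$ is an initial
segment of $t$, $s\wedge t$ is the longest common initial segment,
$s|_k$ is the initial segment of length $k$, and $s\cat a$ is $s$
with the term $a$ appended.

\begin{definition} Let $W$ be the set of all finite (possibly empty)
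sequences of positive rational numbers, and let $h(s)$ be the sum of
the terms of $s$. We endow $W$ with the metric
\[d(s,t)=h(s)+h(t)-2h(s\wedge t).\]
\end{definition}

Recall that an {\it $\mathbb{R}$-tree} is a metric space in which
any two points $x,y$ are joined by a unique arc $[x,y]$, and this
arc is isometric to an interval. Filling in the edges of $W$ we get
a separable $\mathbb{R}$-tree. Our main result is as follows.

\begin{theorem}\label{T:Main} For a Banach space $X$ the following
are equivalent.
\begin{enumerate}
\item[{\rm (a)}] At least one of $X^*$ and $X^{**}$ fails the \RNP.
\item[{\rm (b)}] $X$ has a separable subspace whose bidual is
nonseparable.
\item[{\rm (c)}] Every separable $\mathbb{R}$-tree embeds into $X$
with distortion at most $8$.
\item[{\rm (d)}] $W$ admits a bilipschitz embedding into $X$.
\end{enumerate}
\end{theorem}

The closest earlier results are the following two, in which $\Sz$ is
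the Szlenk index (recalled in Section \ref{S:Unit}). Let
$T_N=\bigcup_{k\le N}\N^k$ and $T_\infty=\bigcup_k\N^k$ be the
countably branching trees with edges of length $1$.

\begin{theorem}[\cite{BKL10}]\label{T:BKL} Let $X$ be separable. If
$\max\{\Sz(X),\Sz(X^*)\}>\omega$, then $T_\infty$ admits a
bilipschitz embedding into $X$. The converse holds if $X$ is
reflexive.
\end{theorem}

\begin{theorem}[\cite{MS17}]\label{T:MS} For each countable ordinal
$\alpha$ with $\omega^\alpha=\alpha$ there is a countable weighted
tree which admits a bilipschitz embedding into a separable reflexive
space $X$ if and only if $\max\{\Sz(X),\Sz(X^*)\}>\alpha$.
\end{theorem}

Theorem \ref{T:MS} already implies that a reflexive space cannot
satisfy (c). Theorem \ref{T:Main} decides the question for all
Banach spaces. It has a consequence for nonlinear quotients, for
which differentiation is in general of no help \cite{JLPS02}. A
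Lipschitz surjection $F:M\to Y$ is a {\it Lipschitz quotient map} if
there is $C$ such that $F(B(x,Cr))\supset B(F(x),r)$ for all
$x\in M$ and $r>0$.

\begin{corollary}\label{C:Quot} If $X^*$ and $X^{**}$ have the \RNP\
and a Banach space $Y$ is a Lipschitz quotient of a subset of $X$,
then $Y^*$ and $Y^{**}$ have the \RNP.
\end{corollary}

\begin{remark} The tree $W$ is not a test space for the \RNP\ of $X$
itself, since it embeds into $\ell_1$. Nor is it a test space for
reflexivity, since it does not embed into the James space.
\end{remark}

Our second result does for reflexivity what \cite{Ost14a} does for
the \RNP.

\begin{definition}\label{D:Evasive} A {\it geodesic ray} in a metric
space $(M,d_M)$ is a distance-preserving map $g:[0,\infty)\to M$. A
nonempty family $G$ of geodesic rays is called {\it evasive} if there
is $\alpha>0$ such that for all $g\in G$, $0\le a<b$ and $\delta>0$
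there is $\widetilde g\in G$ with the following properties:
\begin{itemize}
\item $\widetilde g$ coincides with $g$ on $[0,a]$.
\item Every $\widehat g\in G$ which coincides with $\widetilde g$ on
$[0,a+\delta]$ satisfies
\[d_M(\widehat g(b),g(b))\ge\alpha(b-a).\]
\end{itemize}
An embedding of $G$ means an embedding of the union of the images of
its rays.
\end{definition}

So an arbitrarily short move guarantees an escape from $g$, however
the ray is continued afterwards.

\begin{theorem}\label{T:Refl} For a Banach space $X$ the following
are equivalent.
\begin{enumerate}
\item[{\rm (a)}] $X$ is not reflexive.
\item[{\rm (b)}] Some evasive family of geodesic rays admits a
bilipschitz embedding into $X$.
\item[{\rm (c)}] There are a Lipschitz map $f:W\to X$ and $c>0$ such
that, whenever $s\prec t$, for all but finitely many $a\in\Q_+$ we
have
\[\|f(t)-f(u)\|\ge c\,d(t,u)\quad\hbox{for all }u\succeq s\cat a.\]
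\end{enumerate}
\end{theorem}

Condition (c) is modelled on the characterizations of Rolewicz's
property $(\beta)$ in \cite{BG24,Zha22}. The third result is a
quantitative counterpart of Theorem \ref{T:Main} for trees with unit
edges. Let $c_X(M)$ be the infimum of distortions of embeddings of
$M$ into $X$, and let $p(Z)$ be the Szlenk power type of $Z$.

\begin{theorem}\label{T:Unit} Let $X$ be separable and
infinite-dimensional. Suppose that $\Sz(X)\le\omega$ and
$\Sz(X^*)\le\omega$, and let $p=p(X^*)$. For each $q>p$ there are
$c,C>0$ such that
\[c(\log N)^{1/q}\le c_X(T_N)\le C(\log N)^{1/p},\qquad N\ge2.\]
\end{theorem}

In particular, reflexivity is not needed in Theorem \ref{T:BKL}.
Perreau \cite{Per20} had weakened it to quasi-reflexivity. Lower
bounds of this form for norms with property $(\beta)$ are in
\cite{BZ16}.\medskip

Our embeddings follow a known pattern: almost biorthogonal systems
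indexed by a tree, which go back to Stegall \cite{Ste75}, are summed
along branches as in \cite{Bou86,BKL10}. The idea of comparing two
branches which are built alternately is present in
\cite{BKL10,MS17}, and the iterated limits of Section \ref{S:Unit}
come from \cite{BKL10,Per20}. The main new ingredient is Proposition
\ref{P:Key}, in which a minimal convex set replaces the transfinite
combinatorics of \cite{MS17}. All Banach spaces are real, and $B_X$
is the closed unit ball of $X$.

\section{Proof of the main result}

We use the following classical facts, see \cite{DU77,Phe93} for (i)
and (iii), and \cite[Chapters II and VII]{DGZ93} for (ii).

\begin{theorem}\label{T:Known}
{\rm (i)} A dual space $Z^*$ has the \RNP\ if and only if every
separable subspace of $Z$ has a separable dual. In this case every
nonempty weak$^*$ compact subset of $Z^*$ has weak$^*$ slices of
arbitrarily small diameter.

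{\rm (ii)} If $X$ is reflexive or $X^*$ is separable, then $X$ has an
equivalent norm which is Fr\'echet differentiable on
$X\setminus\{0\}$.

{\rm (iii)} If a continuous convex function on $X$ is Fr\'echet
differentiable everywhere, then its derivative is norm-to-norm
continuous.
\end{theorem}

The equivalence (a)$\Leftrightarrow$(b) of Theorem \ref{T:Main}
follows from (i). If $X^*$ fails the \RNP, some separable
$Y\subset X$ has nonseparable dual, and so nonseparable bidual. If
$X^{**}$ fails the \RNP, some separable $Z\subset X^*$ has
nonseparable dual. Take a separable $Y\subset X$ which norms $Z$.
Then $Z$ embeds into $Y^*$, so $Y^{**}$ is nonseparable. Conversely,
let $X^*$ and $X^{**}$ have the \RNP\ and let $Y\subset X$ be
separable. Then $Y^*$ is separable, and its dual
$Y^{**}\subset X^{**}$ has the \RNP. So $Y^{**}$ is separable.

The implication (c)$\Rightarrow$(d) is obvious. It remains to prove
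(b)$\Rightarrow$(c) and (d)$\Rightarrow$(b).

\subsection{Embedding of $\mathbb{R}$-trees}

We write $[t\preceq s]$ for the number which is $1$ if $t\preceq s$
and $0$ otherwise.

\begin{lemma}\label{L:System} Let $0<\theta<\ep/2$, $\eta>0$ and
$1\le m\le\infty$. Let $K_j$, for integers $0\le j\le m$, be nonempty
subsets of $B_{Z^*}$. Suppose that for $j<m$ every weak$^*$
neighborhood of every $y\in K_j$ contains a point of $K_{j+1}$ at
distance at least $\ep$ from $y$. Then there are $z_s\in B_Z$ and
$z^*_s\in B_{Z^*}$, $s\in T_m\setminus\{\emptyset\}$, such that
\[\big|z_s^*(z_t)-\theta[t\preceq s]\big|\le\eta\quad\hbox{for all }s,t.\]
If $Z=X^*$, the elements $z_s^*$ can be chosen in $B_X$.
\end{lemma}

\begin{proof} Let $y\in K_j$, $j<m$, and let $F\subset Z^*$ be a
finite-dimensional subspace. We claim that every weak$^*$
neighborhood of $y$ contains a point of $K_{j+1}$ at distance greater
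than $\theta$ from $F$. Otherwise there is a net $y_\gamma\to y$
(weak$^*$) with $\|y_\gamma-y\|\ge\ep$ and
$\|y_\gamma-u_\gamma\|\le\theta$ for some $u_\gamma\in F$. Passing to
a subnet, we may assume that $u_\gamma\to u$ in norm. Then
$\|y-u\|\le\theta$, so $\limsup\|y_\gamma-y\|\le2\theta<\ep$, a
contradiction.

List $T_m\setminus\{\emptyset\}$ as $s_1,s_2,\dots$ so that every
sequence comes after its proper initial segments. We regard
$\emptyset$ as preceding the whole list, and pick
$y_\emptyset\in K_0$. At step $i$ let $s=s_i$, let $j$ be its length,
and let $s^-=s|_{j-1}$. Let $F$ be the span of all previously chosen
$y_t$ and $z_t^*$. By the claim there is $y_s\in K_j$ with
${\rm dist}(y_s,F)>\theta$ and
\begin{equation}\label{E:Close}
|(y_s-y_{s^-})(z_t)|\le2^{-i-1}\eta\quad\hbox{for }t=s_1,\dots,s_{i-1}.
\end{equation}
Since $F$ is finite-dimensional, there is $z_s\in B_Z$ which is
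annihilated by $F$ and satisfies $y_s(z_s)=\theta$. Put $z_s^*=y_s$.
If $Z=X^*$, we instead use Goldstine's theorem to pick
$z_s^*\in B_X$ with $|(z_s^*-y_s)(z_t)|\le\eta/2$ for
$t=s_1,\dots,s_i$.

If $t$ is listed after $s$, then $z_s^*(z_t)=0$ and $t\not\preceq s$.
Otherwise let $u$ be the longest initial segment of $s$ which is not
listed after $t$. By \eqref{E:Close}, $|z_s^*(z_t)-y_u(z_t)|\le\eta$.
If $t\preceq s$, then $u=t$ and $y_u(z_t)=\theta$. If not, then $u$
is listed before $t$ and $y_u(z_t)=0$.
\end{proof}

\begin{proof}[Proof of {\rm (b)$\Rightarrow$(c)}] We may assume that
$X$ is separable and $X^{**}$ is not. Then one of the spaces $Z=X$,
$Z=X^*$ is separable and has a nonseparable dual. By the Riesz lemma,
$B_{Z^*}$ contains an uncountable $\frac9{10}$-separated set. The
weak$^*$ topology of $B_{Z^*}$ has a countable base, so after
deleting countably many points we get such a set $K$ without weak$^*$
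isolated points. Apply Lemma \ref{L:System} with $m=\infty$, $K_j=K$,
$\theta=\frac25$ and $\eta=\frac1{120}$. We get $x_s\in B_X$ and
$x_s^*\in B_{X^*}$ for which one of the following holds for all
$s,t$:
\begin{align}
\big|x_s^*(x_t)-\theta[t\preceq s]\big|&\le\eta,\label{E:TypeI}\\
\big|x_t^*(x_s)-\theta[t\preceq s]\big|&\le\eta.\label{E:TypeII}
\end{align}

Let $R$ be an $\mathbb{R}$-tree with a dense sequence
$\{y_n\}_{n\ge1}$, and fix $o\in R$. Put $S_0=\{o\}$,
$S_n=S_{n-1}\cup[o,y_n]$ and $A_n=S_n\setminus S_{n-1}$. Each $A_n$
is either empty or a half-open subarc of $[o,y_n]$ ending at $y_n$.
For nonempty $A_n$ let
\[\sigma(n)=(1,k_1,\dots,k_j),\]
where $k_1<\dots<k_j=n$ are the indices of the sets $A_k$ which meet
$[o,y_n]$. For $x\in A_n$ we have $\sigma(k)\preceq\sigma(n)$ if and
only if $A_k$ meets $[o,x]$. It suffices to embed the dense set
$\bigcup_nS_n$, on which we define
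\[f(x)=\sum_n{\rm length}\,([o,x]\cap A_n)\,x_{\sigma(n)}.\]

Given $x$ and $y$, let $[o,x]\cap[o,y]=[o,z]$, $\alpha=d_R(z,x)$ and
$\beta=d_R(z,y)$, so that $\rho:=d_R(x,y)=\alpha+\beta$. Let $I$ and
$J$ be the sets of indices $n$ for which $A_n$ meets $(z,x]$ and
$(z,y]$, respectively. They are disjoint, $\sigma(I)$ and $\sigma(J)$
are chains, and
\[f(x)-f(y)=\sum_{n\in I}a_nx_{\sigma(n)}-\sum_{k\in J}b_kx_{\sigma(k)},\]
where the coefficients are nonnegative, $\sum a_n=\alpha$ and
$\sum b_k=\beta$. So $f$ is $1$-Lipschitz.

Suppose that $n\in I$, $k\in J$ and $\sigma(n)\preceq\sigma(k)$. Then
$A_n$ meets $[o,y]$, hence it meets $[o,z]$. It also meets $(z,x]$,
so $z\in A_n$. At most one index $n$ has $z\in A_n$. Interchanging
$x$ and $y$ if necessary, we may therefore assume that no element of
$\sigma(I)$ is an initial segment of an element of $\sigma(J)$.

In case \eqref{E:TypeI} we apply the functionals indexed by the
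longest elements of $\sigma(J)$ and of $\sigma(I)$, and get
\[\|f(x)-f(y)\|\ge\theta\max\{\beta,\alpha-\beta\}-\eta\rho.\]
In case \eqref{E:TypeII} we apply the functionals indexed by the
shortest element of $\sigma(I)$ and by the sequence $(1)$, and get
\[\|f(x)-f(y)\|\ge\theta\max\{\alpha,\beta-\alpha\}-\eta\rho.\]
(An estimate which would use an empty chain is trivial.) Both maxima
are at least $\rho/3$, and $\theta/3-\eta=\frac18$.
\end{proof}

\subsection{Nonembeddability}

We work in a setting which covers both $W$ and families of rays.

\begin{definition} A {\it graded order} is a nonempty partially
ordered set $P$ with a strictly increasing function $h:P\to\Q$ such
that for all $s\in P$ and $r\in\Q_+$ there is $t\succ s$ with
$h(t)=h(s)+r$. A map $f:P\to X$ is {\it nonexpanding} if
$\|f(t)-f(s)\|\le h(t)-h(s)$ whenever $s\prec t$.
\end{definition}

\begin{proposition}\label{P:Key} Let $X$ be reflexive or have a
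separable bidual. Let $P$ be a graded order, $f:P\to X$ be
nonexpanding, and $\ep>0$. Then there are $s\in P$, rationals
$0<\delta<r$, and $w\in X^{**}$ with the following properties. Call
$t\succ s$ {\rm low} if $h(t)\le h(s)+\delta$, and {\rm high} if
$h(t)=h(s)+r$.
\begin{enumerate}
\item[{\rm (i)}] If $t,t'$ are low and $h(t)=h(t')$, then there are
high $u\succ t$ and $u'\succ t'$ with $\|f(u)-f(u')\|\le\ep r$.
\item[{\rm (ii)}] If $w\in X$, then for every low $t$ there is a high
$u\succ t$ with $\|f(u)-f(s)-rw\|\le\ep r$.
\end{enumerate}
\end{proposition}

\begin{proof} Since $\ep$ is arbitrary, we may replace the norm by a
smaller equivalent one. So we assume that the norm is Fr\'echet
differentiable away from $0$. We also assume that $\ep<1$, and prove
the estimates with $12\ep$ in place of $\ep$. For $s\prec t$ put
\[v(s,t)=\frac{f(t)-f(s)}{h(t)-h(s)}\in B_X.\]
For $r\in\Q_+$ let $A(s,r)$ be the weak$^*$ closure in $X^{**}$ of
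the nonempty set
\[\{v(s,t):\ t\succ s,\ h(t)=h(s)+r\}.\]

\noindent{\bf Step 1. Choice of $s$, $r$ and $w$.} Consider the
weak$^*$ compact convex subsets of $B_{X^{**}}$ which meet every set
$A(s,r)$. The ball is one of them. By compactness, the intersection
of a chain of such sets is again such a set. So there is a minimal
one, which we denote by $K$.

The space $X^{**}$ has the \RNP, so $K$ has a slice
\[S=\{y\in K:\ y(\varphi)>\mu-\lambda\},\qquad
\varphi\in X^*,\quad\mu=\max_{y\in K}y(\varphi),\quad\lambda>0,\]
of diameter at most $\ep$. Fix $w\in S$. The set
$K'=\{y\in K: y(\varphi)\le\mu-\ep\lambda\}$ is a proper weak$^*$
compact convex subset of $K$. By minimality it misses some $A(s,r)$,
and we fix these $s$ and $r$. There is a convex symmetric weak$^*$
neighborhood $V$ of $0$ such that $K'+V$ also misses $A(s,r)$.

Let $s=t_0\prec t_1\prec\dots\prec t_n$ with $h(t_n)=h(s)+r$. Put
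$a_i=h(t_i)-h(t_{i-1})$ and $v_i=v(t_{i-1},t_i)$. We claim that for
any $w_1,\dots,w_n\in K$,
\begin{equation}\label{E:Conc}
\sum_{i=1}^na_i(v_i-w_i)\in rV\quad\Longrightarrow\quad
\sum_{i=1}^na_i\|w_i-w\|\le3\ep r.
\end{equation}
Indeed, $\frac1r\sum a_iv_i=v(s,t_n)\in A(s,r)$. So the point
$\frac1r\sum a_iw_i$ of $K$ is not in $K'$, that is,
$\sum a_i(\mu-w_i(\varphi))<\ep\lambda r$. Hence the sum of those
$a_i$ for which $w_i\notin S$ is less than $\ep r$. For these indices
$\|w_i-w\|\le2$, and for the others $\|w_i-w\|\le\ep$. This proves
\eqref{E:Conc}.

Choose a positive rational $\delta\le\ep r$ such that
$2\delta B_{X^{**}}\subset\frac r2V$.\medskip

\noindent{\bf Step 2. Choice of the lengths of moves.} The function
\[\Phi(x)=\big(\|x\|^2+\ep^2r^2\big)^{1/2},\qquad x\in X,\]
is convex, $1$-Lipschitz and everywhere Fr\'echet differentiable. So
$\Phi':X\to B_{X^*}$ is continuous. Let $\tau(x)$ be the largest of
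the numbers $2^{-k}$, $k\ge0$, such that
$\|\Phi'(x')-\Phi'(x)\|\le\ep/2$ whenever $\|x'-x\|\le2\cdot2^{-k}$.
By the continuity of $\Phi'$, each point of $X$ has a neighborhood on
which $\tau$ is bounded away from $0$. By the mean value theorem,
\begin{equation}\label{E:Smooth}
\Phi(x+ay)\le\Phi(x)+a\,\Phi'(x)(y)+\ep a
\qquad\hbox{if }0<a\le\tau(x),\ \|y\|\le2.
\end{equation}

\noindent{\bf Step 3. Construction of $u$ and $u'$.} This step is an
adaptive form of Mazur's theorem on convex combinations (see
\cite{AJO05} for related statements about weakly null trees). To
prove (i), we build two chains $\{t_i\}$ and $\{t_i'\}$ with
$h(t_i)=h(t_i')$. We keep the notation $a_i,v_i$ of Step 1, with
primes for the second chain. Start with $t_0=t_0'=s$, $t_1=t$,
$t_1'=t'$ and $w_1=w_1'=w$.

Suppose that $t_i$ and $t_i'$ are chosen and are not high. Put
\[x_i=f(t_i)-f(t_i'),\qquad
a_{i+1}=\min\{\tau(x_i),\,h(s)+r-h(t_i)\}.\]
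By the definition of $K$ there is $w_{i+1}\in K\cap A(t_i,a_{i+1})$.
By the definition of $A(t_i,a_{i+1})$ there is $t_{i+1}\succ t_i$
with $h(t_{i+1})=h(t_i)+a_{i+1}$ such that
\[v_{i+1}-w_{i+1}\in\tfrac12V,\qquad
\big|(v_{i+1}-w_{i+1})(\Phi'(x_i))\big|\le\ep.\]
Choose $w_{i+1}'$ and $t_{i+1}'$ in the same way, starting from
$t_i'$ and using the same $a_{i+1}$ and $x_i$. We have
$x_{i+1}=x_i+a_{i+1}(v_{i+1}-v_{i+1}')$, so \eqref{E:Smooth} gives
\begin{equation}\label{E:Incr}
\Phi(x_{i+1})\le\Phi(x_i)+a_{i+1}\big(\|w_{i+1}-w_{i+1}'\|+3\ep\big).
\end{equation}

The process reaches high elements after finitely many steps.
Otherwise $a_{i+1}=\tau(x_i)$ for all $i\ge1$ and $\sum a_i\le r$.
Since $\|x_{i+1}-x_i\|\le2a_{i+1}$, the sequence $\{x_i\}$ would
converge. Then the numbers $\tau(x_i)$ would be bounded away from
$0$, which is impossible.

Let $u=t_n$ and $u'=t_n'$ be the high elements obtained. Since
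$\|a_1(v_1-w_1)\|\le2\delta$, we have
$\sum a_i(v_i-w_i)\in\frac r2V+\frac r2V=rV$, and the same holds for
the second chain. By \eqref{E:Conc},
$\sum a_i\|w_i-w_i'\|\le6\ep r$. Also
$\Phi(x_1)\le2\delta+\ep r\le3\ep r$. Adding the inequalities
\eqref{E:Incr} we get
\[\|f(u)-f(u')\|\le\Phi(x_n)\le3\ep r+6\ep r+3\ep r=12\ep r.\]

For (ii) we build only the first chain and replace the second one by
a straight line. That is, we put $v_i'=w_i'=w$ for all $i$, and
\[x_i=f(t_i)-f(s)-(h(t_i)-h(s))w.\]
These vectors lie in $X$ because $w\in X$, and $\|x_1\|\le2\delta$.
The argument above applies without change and gives
$\|x_n\|\le12\ep r$.
\end{proof}

\begin{proof}[Proof of {\rm (d)$\Rightarrow$(b)}] Let $f:W\to X$
satisfy $c\,d(s,t)\le\|f(s)-f(t)\|\le d(s,t)$ with $c>0$. Since $W$
is countable, the closed linear span $Y$ of $f(W)$ is separable.
Suppose that $Y^{**}$ is separable, and apply Proposition
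\ref{P:Key} to $f:W\to Y$ with $\ep=c$. The sequences
$t=s\cat\delta$ and $t'=s\cat\frac\delta2\cat\frac\delta2$ are low
and $h(t)=h(t')$. The elements $u,u'$ given by (i) satisfy
$u\wedge u'=s$, so $d(u,u')=2r$. Thus
$2cr\le\|f(u)-f(u')\|\le cr$, a contradiction. Theorem \ref{T:Main}
is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Quot}] We use the standard
lifting of trees (see, e.g., \cite{LNP09}). Let $M\subset X$, let
$F:M\to Y$ be a Lipschitz quotient map, and suppose that $g:W\to Y$
is a bilipschitz embedding. By induction on the length of $s$ choose
$f(s)\in M$ so that $F(f(s))=g(s)$ and
$\|f(s\cat a)-f(s)\|\le C\|g(s\cat a)-g(s)\|$. Then $f$ is Lipschitz,
because $d$ is the path metric of the weighted tree. Also
$\|g(s)-g(t)\|\le{\rm Lip}(F)\|f(s)-f(t)\|$. So $W$ embeds into $X$,
contrary to Theorem \ref{T:Main}. Hence $W$ does not embed into $Y$,
and we apply Theorem \ref{T:Main} to $Y$.
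\end{proof}

\section{Reflexivity and evasive families of geodesics}

\begin{proof}[Proof of Theorem \ref{T:Refl}] Let $X$ be nonreflexive
and $0<\theta<1$. By a theorem of James \cite{Jam64} there are
$x_k\in B_X$ and $x_n^*\in B_{X^*}$ such that $x_n^*(x_k)=\theta$ for
$n\le k$ and $x_n^*(x_k)=0$ for $n>k$.\medskip

\noindent(a)$\Rightarrow$(b). Endow $X$ with the equivalent norm
$\max\{\|x\|,|x_1^*(x)|/\theta\}$. Let $G$ consist of the maps
\[g_\nu(t)=\int_0^tx_{\nu(y)}\,dy,\]
where $\nu:[0,\infty)\to\N$ is nondecreasing and right-continuous. In
the new norm all $x_k$ have norm $1$ and are normed by
$x_1^*/\theta$. So each $g_\nu$ is a geodesic ray.

Given $g_\nu$, $a<b$ and $\delta>0$, put $n=\nu(b)+1$. Let
$\widetilde\nu=\nu$ on $[0,a)$ and $\widetilde\nu=n$ on $[a,\infty)$.
Then $g_{\widetilde\nu}=g_\nu$ on $[0,a]$. Suppose that
$g_\mu=g_{\widetilde\nu}$ on $[0,a+\delta]$. Comparing right
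derivatives at $a$ we get $\mu(a)=n$, so $\mu\ge n>\nu$ on $[a,b]$.
Therefore $x_n^*(g_\mu(b)-g_\nu(b))=\theta(b-a)$, and $G$ is evasive
with $\alpha=\theta$. The identity map is the required
embedding.\medskip

\noindent(a)$\Rightarrow$(c). Let $\iota:W\to\N$ be an injection with
$\iota(s)<\iota(t)$ for $s\prec t$. For $s=(s_1,\dots,s_k)$ put
$f(s)=\sum_{i=1}^ks_ix_{\iota(s|_i)}$. This map is $1$-Lipschitz. Let
$s\prec t$. For all but finitely many $a$ the number
$n=\iota(s\cat a)$ exceeds $\iota(t)$. For such $a$ and all
$u\succeq s\cat a$ we have $d(t,u)=d(s,t)+d(s,u)$ and
\[x_n^*(f(u)-f(t))=\theta d(s,u),\qquad
x_1^*(f(t)-f(u))=\theta\big(d(s,t)-d(s,u)\big).\]
So (c) holds with $c=\theta/3$.\medskip

For the remaining implications we suppose that $X$ is reflexive, so
that part (ii) of Proposition \ref{P:Key} is always
available.\medskip

\noindent(b)$\Rightarrow$(a). Let $G$ be evasive with constant
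$\alpha$, and let $F$ be an embedding of $G$ into $X$ with
$c\,d_M(x,y)\le\|F(x)-F(y)\|\le d_M(x,y)$. Let $P$ be the set of
restrictions $g|_{[0,a]}$, where $g\in G$ and $a\ge0$ is rational,
ordered by extension. Put $h(g|_{[0,a]})=a$ and
$f(g|_{[0,a]})=F(g(a))$. Apply Proposition \ref{P:Key} with
$2\ep<c\alpha$, and let $a=h(s)$ and $b=a+r$. By (ii) there is
$g\in G$ which extends $s$ and satisfies
\[\|F(g(b))-f(s)-rw\|\le\ep r.\]
Take $\widetilde g$ from Definition \ref{D:Evasive} for these
$g,a,b,\delta$. The element $\widetilde g|_{[0,a+\delta]}$ is low. By
(ii) it has an extension $\widehat g\in G$ with
\[\|F(\widehat g(b))-f(s)-rw\|\le\ep r.\]
Thus $c\alpha r\le\|F(\widehat g(b))-F(g(b))\|\le2\ep r$, a
contradiction.\medskip

\noindent(c)$\Rightarrow$(a). We may assume that $f$ is
$1$-Lipschitz. Apply Proposition \ref{P:Key} with $\ep<c$. For each
rational $a\in(0,\delta]$ we get a high $u_a\succ s\cat a$ with
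$\|f(u_a)-f(s)-rw\|\le\ep r$. Let $t=u_\delta$. For all $a<\delta$ we
have $d(t,u_a)=2r$ and $\|f(t)-f(u_a)\|\le2\ep r<c\,d(t,u_a)$. This
contradicts (c).
\end{proof}

\begin{remark} Since $\theta$ can be arbitrarily close to $1$, the
embedding in (b) can be chosen with distortion arbitrarily close to
$1$.
\end{remark}

\section{Trees with edges of unit length}\label{S:Unit}

For a weak$^*$ compact $K\subset Z^*$, let $s_\ep(K)$ be the set of
points of $K$ all of whose relative weak$^*$ neighborhoods have
diameter at least $\ep$. Let $\Sz(Z,\ep)$ be the least ordinal
$\alpha$ for which the iterate $s_\ep^\alpha(B_{Z^*})$ is empty
($\infty$ if there is none), and let
$\Sz(Z)=\sup_{\ep>0}\Sz(Z,\ep)$. We use the following facts, see
\cite{Lan06}. We have $\Sz(Z)\le\omega$ if and only if all
$\Sz(Z,\ep)$ are finite. In this case
$\Sz(Z,\ep\ep')\le\Sz(Z,\ep)\Sz(Z,\ep')$, and for
infinite-dimensional $Z$ the {\it Szlenk power type}
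\[p(Z)=\inf\Big\{q:\ \sup_{0<\ep<1}\ep^q\,\Sz(Z,\ep)<\infty\Big\}\]
belongs to $[1,\infty)$. Submultiplicativity implies that
$\Sz(Z,\ep)\ge\ep^{-p(Z)}$ for $0<\ep<1$.

\begin{proof}[Proof of the upper estimate in Theorem \ref{T:Unit}] We
may assume that $N=2^m$. Let $\ep=(m+2)^{-1/p}$. The sets
$K_j=s_\ep^{m+1-j}(B_{X^{**}})$, $0\le j\le m+1$, are nonempty and
satisfy the assumption of Lemma \ref{L:System} with $\ep/3$ in place
of $\ep$. We get a system \eqref{E:TypeII} indexed by
$T_{m+1}\setminus\{\emptyset\}$, with $\theta=\ep/7$ and
$\eta=\theta/16$.

Let $\iota:T_N\to\N$ be an injection, and let
$k_j(t)=2^j\lfloor(t-1)/2^j\rfloor$. For $s\in T_N$ of length
$t\ge1$ put
\[\sigma(s)=\big(\iota(s|_{k_m(t)+1}),\dots,\iota(s|_{k_0(t)+1})\big)\in\N^{m+1}.\]
The map $f(s)=\sum_{\emptyset\ne u\preceq s}x_{\sigma(u)}$ is
$1$-Lipschitz.

Let $s,s'$ be at distance $\rho>0$. Let $s\wedge s'$ have length $k$,
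and let the longer of the two sequences, say $s$, have length $k+l$.
Then $l\ge\rho/2$. The interval $(k,k+l]$ contains an interval
$I=(i2^j,(i+1)2^j]$ with $2^j\ge l/4$. The sequences $\sigma(s|_t)$,
$t\in I$, have a common initial segment $\pi$ which ends with
$\iota(s|_{i2^j+1})$. Since $s|_{i2^j+1}\not\preceq s'$, the sequence
$\pi$ is not an initial segment of any $\sigma(u)$ with
$u\preceq s'$. Hence
\[x_\pi^*(f(s)-f(s'))\ge\theta2^j-\eta\rho\ge\theta\rho/16,\]
and $c_X(T_N)\le112(m+2)^{1/p}$.
\end{proof}

For the lower estimate fix a nonprincipal ultrafilter $\mathcal U$ on
$\N$. Limits in a variable $\xi=(a,b)\in\N^2$ are understood as
$\lim_{a,\mathcal U}\lim_{b,\mathcal U}$. For a bounded function
$u(\xi_1,\dots,\xi_N)$ with values in a dual space, put
\[E_ku=w^*\hbox{-}\lim_{\xi_{k+1}}\cdots\ w^*\hbox{-}\lim_{\xi_N}u,
\qquad|u|=E_0\|u\|.\]
Then $|\cdot|$ is a seminorm, and $E_lE_k=E_l$ for $l\le k$. An
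iterated limit is a limit along the product ultrafilter, and ``almost
everywhere'' (a.e.) refers to this ultrafilter. Functions with values
in $X$ are regarded as functions with values in $X^{**}$.

\begin{lemma}\label{L:Count} If $u$ takes values in $B_{Z^*}$ and
$0\le k_0\le\dots\le k_m\le N$, then the number of indices $i$ with
$|E_{k_i}u-E_{k_{i-1}}u|>\ep$ is less than $\Sz(Z,\ep)$.
\end{lemma}

\begin{proof} Let $l\le k$, and let $E_ku\in K$ a.e., where $K$ is
weak$^*$ compact. For almost every $(\xi_1,\dots,\xi_l)$, the point
$E_lu$ is the weak$^*$ limit of values of $E_ku$ which lie in $K$. So
$E_lu\in K$ a.e. If also $|E_ku-E_lu|>\ep$, these values can be taken
at distance greater than $\ep$ from $E_lu$, so $E_lu\in s_\ep(K)$
a.e. Going down from $k_m$ to $k_0$, we see that $n$ such indices
force $s_\ep^n(B_{Z^*})\ne\emptyset$.
\end{proof}

\begin{lemma}\label{L:Upper} Let $\Sz(X)\le\omega$ and $1<q<\infty$.
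There is an integer $L\ge2$, depending only on $X$ and $q$, with the
following property. If $k_0<\dots<k_L$ and each $u_i$ is a bounded
$X$-valued function of $\xi_1,\dots,\xi_{k_i}$, then
\[\Big|\frac1L\sum_{i=1}^Lu_i\Big|\le
\frac12\Big(\frac1L\sum_{i=1}^L|u_i|^q\Big)^{1/q}
+\frac1L\sum_{i=1}^L|E_{k_{i-1}}u_i|.\]
\end{lemma}

\begin{proof} Let $\varphi$ be a $B_{X^*}$-valued function which
norms $\sum u_i$ at each point. Put $\varphi_i=E_{k_i}\varphi$ and
$\gamma_i=|\varphi_i-\varphi_{i-1}|\le2$. Since $u_i$ is $X$-valued
and does not depend on the variables after $\xi_{k_i}$, we have
$E_0\langle\varphi,u_i\rangle=E_0\langle\varphi_i,u_i\rangle$. Since
$\varphi_{i-1}$ is $X^*$-valued and does not depend on the variables
after $\xi_{k_{i-1}}$, we have
$E_0\langle\varphi_{i-1},u_i\rangle
=E_0\langle\varphi_{i-1},E_{k_{i-1}}u_i\rangle$. Therefore
\[\Big|\sum u_i\Big|\le\sum\gamma_i|u_i|+\sum|E_{k_{i-1}}u_i|.\]
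Let $q'$ be the conjugate exponent. By Lemma \ref{L:Count},
\[\Big(\frac1L\sum\gamma_i^{q'}\Big)^{1/q'}\le
\frac14+2\Big(\frac{\Sz(X,1/4)}L\Big)^{1/q'},\]
which is at most $\frac12$ for large $L$. It remains to apply
H\"older's inequality.
\end{proof}

\begin{proof}[Proof of the lower estimate in Theorem \ref{T:Unit}]
Take $L$ from Lemma \ref{L:Upper}. We may assume that $N=L^m$. Let
$f:T_N\to X$ be $1$-Lipschitz with $D$-Lipschitz inverse. Write
$\xi_t=(a_t,b_t)$, and for $1\le t\le N$ put
\[e_t=f(a_1,\dots,a_t)-f(a_1,\dots,a_{t-1}),\qquad
k_j(t)=L^j\lfloor(t-1)/L^j\rfloor,\]
\[\delta_j(t)=|E_{k_j(t)}e_t-E_{k_{j+1}(t)}e_t|,\qquad
\delta_j=\Big(\frac1N\sum_{t=1}^N\delta_j(t)^q\Big)^{1/q},
\qquad0\le j<m.\]
We have $\delta_j(t)\le2$. By Lemma \ref{L:Count}, for each $t$ fewer
than $\Sz(X^*,\ep)$ of the numbers $\delta_j(t)$ exceed $\ep$. Hence
\begin{equation}\label{E:Sum}
\sum_j\delta_j^q\le\int_0^2q\ep^{q-1}\Sz(X^*,\ep)\,d\ep=:A^q,
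\end{equation}
and $A$ is finite because $q>p$.

Fix $1\le n\le m$. Let $e_t'$ be obtained from $e_t$ by replacing
$a_i$ with $b_i$ for all $i>k_n(t)$. The limits in $a_i$ and in $b_i$
are taken along the same ultrafilter. So
$E_{k_n(t)}e_t'=E_{k_n(t)}e_t$, and for $j<n$
\begin{equation}\label{E:Memory}
|E_{k_j(t)}(e_t-e_t')|\le2|E_{k_j(t)}e_t-E_{k_n(t)}e_t|
\le2\sum_{i=j}^{n-1}\delta_i(t).
\end{equation}
For $j\le n$ and an interval $I=(lL^j,(l+1)L^j]\subset(0,N]$, put
$g_I=L^{-j}\sum_{t\in I}(e_t-e_t')$. Let $\beta_j^q$ be the average
of $|g_I|^q$ over all such intervals of length $L^j$. Clearly
$\beta_0\le2$. If $I$ has length $L^n$, then $L^ng_I$ is the
difference of the images of two vertices which a.e.\ are at distance
$2L^n$. So $\beta_n\ge2/D$.

For $j<n$ split each interval of length $L^{j+1}$ into $L$ intervals
of length $L^j$, and apply Lemma \ref{L:Upper} to the corresponding
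functions $g_I$. By \eqref{E:Memory} and the inequalities of
Minkowski and Jensen,
\[\beta_{j+1}\le\frac12\beta_j+2\sum_{i=j}^{n-1}\delta_i.\]
Iterating this inequality we get
\[\frac2D\le2^{1-n}+4\sum_{i=0}^{n-1}2^{-(n-1-i)}\delta_i,
\qquad n=1,\dots,m.\]
Now take the $\ell_q$-norm over $n$. By Young's inequality and
\eqref{E:Sum}, $2m^{1/q}/D\le2+8A$. Thus $D\ge m^{1/q}/(1+4A)$, as
required.
\end{proof}

A map between Banach spaces is a {\it coarse Lipschitz embedding} if
it satisfies the bilipschitz inequalities for all sufficiently
distant pairs of points.

\begin{corollary} Let $X$ and $Y$ be separable and
infinite-dimensional, and let $Y$ admit a coarse Lipschitz embedding
into $X$. If $\Sz(X)\le\omega$ and $\Sz(X^*)\le\omega$, then
$\Sz(Y)\le\omega$, $\Sz(Y^*)\le\omega$ and $p(Y^*)\le p(X^*)$.
\end{corollary}

\begin{proof} Dilating copies of $T_N$ in $Y$, we get
$c_X(T_N)\le Cc_Y(T_N)$ with $C$ independent of $N$. By Theorem
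\ref{T:Unit}, $c_Y(T_N)\to\infty$. So both indices of $Y$ are at most
$\omega$ by Theorem \ref{T:BKL}. The last inequality follows by
comparing the lower estimate of Theorem \ref{T:Unit} for $X$ with the
upper estimate for $Y$.
\end{proof}

\end{document}
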